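\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\df}{def}

\title{\bf The Erd\H{o}s--S\'os problem for $k=2t+1$\\ when no Steiner system exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n,k,t)$ be the largest size of a family of $k$-subsets of $[n]$ in which no two members
share exactly $t$ elements. If $t+1$ is a prime power, then $m(n,2t+1,t)\le\binom nt$, and a Steiner
system $S(t,3t+1,n)$ gives equality. For every such $t\ge2$ and all remaining large $n$ we determine
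the order of magnitude of $\binom nt-m(n,2t+1,t)$. It is $n^{\max\{j-1,0\}}$, where $j$ is the highest
level at which the divisibility conditions for the Steiner system fail. For $j\ge1$ this is smaller,
by a factor of order $n$ at least, than the loss of any partial Steiner system. We also show that
$m(n,5,2)=\binom n2-9h$ whenever $0\le h\le5$, $n-5h\equiv1,7\pmod{42}$ and $n$ is large.
The upper bounds come from a sharp stability theorem, which we prove by combining the delta-system
method with linear algebra.
\end{abstract}

\section{Introduction}\label{s:intro}

The Erd\H{o}s--S\'os problem~\cite{erdos} asks for the largest $k$-uniform family on $n$ points in which
one intersection size $t$ is forbidden. For $k\ge2t+2$ and large $n$ it was solved by Frankl and
F\"uredi~\cite{FF} with the delta-system method. At $k=2t+1$ Steiner systems take over as the extremal
examples, and the known exact results for $t\ge2$ and large $n$ cover only those $n$ for which
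a Steiner system exists. In this paper we find the order of the second term for all other large $n$,
under the usual assumption that $t+1$ is a prime power. For $t=2$ we also find the exact value in ten
new residue classes modulo $42$.

Sections~\ref{s:def} and~\ref{s:blocks} fix the notation and describe two basic families.
Earlier work is recalled in Section~\ref{s:prev}, and our results are stated in Section~\ref{s:main}.
The stability theorem is proved in Sections~\ref{s:forms} and~\ref{s:delta}.
The construction occupies Sections~\ref{s:tools} and~\ref{s:constr}, and
Section~\ref{s:proofs} finishes the proofs.

\section{Definitions: shadows, defects, kernels}\label{s:def}

Throughout, $t\ge2$ is fixed and $k=2t+1$, except when we quote results about general $k$.
Implicit constants depend only on $t$. An {\it $r$-graph} is a family of $r$-sets. The {\it degree}
$\deg_H(S)$ of a set $S$ in a family $H$ is the number of members of $H$ containing $S$.
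The {\it codegrees} of an $r$-graph are the degrees of the $(r-1)$-sets.

A $k$-graph $\cF$ is {\it $t$-avoiding} if $|F\cap F'|\ne t$ for all $F,F'\in\cF$, and $m(n,k,t)$ is the
largest size of such a family on $[n]$. The {\it shadow} $\partial\cF$ consists of the $t$-sets
that lie in a member of $\cF$. The {\it defect} of $\cF$ is
$$\df(\cF)=|\partial\cF|-|\cF|.$$
Two distinct members of a $t$-avoiding family are {\it adjacent} if they share at least $t$, and hence
at least $t+1$, vertices. Distances and components refer to this adjacency. Different components have
disjoint shadows, so the defect of a family is the sum of the defects of its components.

Distinct $k$-sets $F_1,\dots,F_s$ form a {\it $\Delta$-system} with {\it center} $X$ if all their pairwise
intersections equal $X$. The sets $F_i\setminus X$ are its {\it petals}. By the theorem of Erd\H{o}s and
Rado~\cite{ER}, every $k$-graph with more than $k!(s-1)^k$ members contains a $\Delta$-system of size $s$.
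A {\it kernel} of $\cF$ is the center of a $\Delta$-system of size $k+1$ in $\cF$. Any $k$-set misses one of
the $k+1$ petals. Therefore, if $\cF$ is $t$-avoiding, then
\begin{equation}\label{eq:kernel}
|X|\ne t\quad\text{and}\quad |F\cap X|\ne t\qquad\text{for every kernel $X$ and every }F\in\cF .
\end{equation}

\section{Blocks, fans and divisibility}\label{s:blocks}

A {\it block} is the family of all $k$-subsets of a $(3t+1)$-set. Its defect is $0$.

Let $C$ be a $(3t-1)$-set and let $T$ be disjoint from $C$. The {\it fan} with {\it core} $C$ and {\it tail} $T$
consists of the $k$-subsets of $C\cup T$ with at most one vertex in $T$. Its shadow consists of the
$t$-subsets of $C\cup T$ with at most one vertex in $T$. Each tail vertex lies in
$\binom{3t-1}{2t}=\binom{3t-1}{t-1}$ members and in equally many sets of the shadow. So the defect of a fan is
$$\binom{3t-1}{t}-\binom{3t-1}{t-2},$$
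however large its tail is. For $t=2$ this number is $9$.

Blocks and fans are among the families introduced by Frankl~\cite{frankl78}. In both, any two members
share at least $t+1$ vertices. Hence a union of blocks and fans with pairwise disjoint shadows is $t$-avoiding.

\begin{proposition}\label{block-component}
A block contained in a $t$-avoiding family is a component of that family.
\end{proposition}
\begin{proof}
Let $Y$ be the vertex set of the block. Suppose that a member $F$ satisfies $t\le|F\cap Y|\le2t$.
Then $t$ vertices of $F\cap Y$ and $t+1$ vertices of $Y\setminus F$ form a member that meets $F$ in exactly
$t$ vertices, a contradiction.
\end{proof}

For $0\le i\le t-1$ put
$$b_i=\binom{3t+1-i}{t-i}.$$
A $t$-graph $G$ is {\it divisible} if $b_{|S|}$ divides $\deg_G(S)$ whenever $|S|\le t-1$. We call $n$
{\it admissible} if the complete $t$-graph on $[n]$ is divisible. If $n$ is not admissible, let
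$$j(n)=\max\Big\{0\le i\le t-1:\ b_i\nmid\binom{n-i}{t-i}\Big\}.$$
Thus $j(n)=t-1$ unless $n\equiv t-1\pmod{2t+2}$.

We use the existence of designs, due to Keevash~\cite{keevash}, in the following form.

\begin{theorem}[Glock, K\"uhn, Lo and Osthus {\cite[Theorem 1.4]{GKLO}}]\label{designs}
There is $\gamma_0=\gamma_0(t)>0$ such that the following holds for large $n$. Every divisible $t$-graph on
$[n]$ whose codegrees are all at least $(1-\gamma_0)n$ can be partitioned into complete $t$-graphs on $3t+1$ vertices.
\end{theorem}

A partition of the complete $t$-graph on $[n]$ of this kind is a Steiner system $S(t,3t+1,n)$.

\section{Some previous results and a problem}\label{s:prev}

Frankl and F\"uredi~\cite{FF} proved that $m(n,k,t)=\Theta(n^{\max\{t,k-t-1\}})$ for fixed $k$ and $t$, and that
$m(n,k,t)=\binom{n-t-1}{k-t-1}$ for $k\ge2t+2$ and large $n$. For wider ranges of $n$ see Ellis, Keller and
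Lifshitz~\cite{EKL} and the survey of Kupavskii~\cite{kupavskii}.

The case $k=2t+1$ behaves differently. Erd\H{o}s and S\'os observed that $m(n,3,1)$ equals $n$, $n-1$ or $n-2$,
according to the residue of $n$ modulo $4$. If $t+1$ is a prime power, then a theorem of Frankl and
Wilson~\cite{FW} gives
\begin{equation}\label{eq:FW}
m(n,2t+1,t)\le\binom nt .
\end{equation}
Placing a block on each member of a Steiner system $S(t,3t+1,n)$ gives equality. Frankl~\cite{frankl83}
proved that, for $t+1$ prime, equality holds only if such a system exists. By Theorem~\ref{designs},
equality holds in \eqref{eq:FW} for all large admissible $n$.

For other $n$ one can use a partial Steiner system. R\"odl's theorem~\cite{rodl} shows that
\eqref{eq:FW} is asymptotically tight, and the packings of~\cite[Theorem 1.2]{GKLO} give
$$m(n,2t+1,t)\ge\binom nt-O(n^{t-1}).$$
This approach has a limit. With $j=j(n)$, every $j$-set lies in a $t$-set that is left uncovered, so any
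union of blocks loses $\Omega(n^{j})$. As far as we know, no upper bound with an unbounded loss was available.
This leaves the following question.

\begin{problem}\label{problem}
How large is $\binom nt-m(n,2t+1,t)$ when $n$ is not admissible? Are partial Steiner systems optimal?
\end{problem}

\section{Main results: the second term}\label{s:main}

Our main theorem answers Problem~\ref{problem} up to a constant factor. It shows that partial Steiner
systems are not optimal when $n$ is large and $j(n)\ge1$.

\begin{theorem}[Main result]\label{main}
Let $t\ge2$ be such that $t+1$ is a prime power. There are constants $C_1,C_2>0$ such that for every
sufficiently large $n$ that is not admissible, with $j=j(n)$,
$$\binom nt-C_1n^{\max\{j-1,0\}}\ \le\ m(n,2t+1,t)\ \le\ \binom nt-C_2n^{\max\{j-1,0\}} .$$
The lower bound holds for every $t\ge2$.
\end{theorem}

For example, $m(n,5,2)=\binom n2-O(1)$ for all $n$. Similarly, $m(n,7,3)$ equals $\binom n3-O(1)$ if
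$n\equiv2\pmod8$, and $\binom n3-\Theta(n)$ otherwise.

The upper bound follows from a stability theorem that holds for all $n$ and for families of any size.

\begin{theorem}[Stability]\label{stability}
Let $t\ge2$ be such that $t+1$ is a prime power, and let $\cF\subseteq\binom{[n]}{2t+1}$ be $t$-avoiding.
Then all but $O(n\cdot\df(\cF))$ members of $\cF$ belong to blocks contained in $\cF$.
\end{theorem}

The factor $n$ is necessary: a fan on $[n]$ has bounded defect and $\Theta(n)$ members, and it contains no
block. The case $\df(\cF)=0$ contains Frankl's characterization of equality in \eqref{eq:FW}.

\begin{theorem}\label{five}
Let $h\in\{0,1,\dots,5\}$ satisfy $h\equiv1-n\pmod6$. For sufficiently large $n$,
$$m(n,5,2)\le\binom n2-9h,$$
and equality holds if $n-5h\equiv1$ or $7\pmod{42}$.
\end{theorem}

\section{Dual forms and rigid members}\label{s:forms}

In this section and the next, $t+1$ is a power of a prime $p$, and $\cF\subseteq\binom{[n]}k$ is $t$-avoiding.

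A {\it form} is a real function $\psi$ on $t$-sets. Its {\it support} is the family of $t$-sets on which it is
nonzero. We extend $\psi$ to all sets by
$$\psi(S)=\sum_{A\subseteq S,\ |A|=t}\psi(A).$$
Double counting shows that for $|S|>t$,
\begin{equation}\label{eq:average}
(|S|-t)\,\psi(S)=\sum_{B\subseteq S,\ |B|=t+1}\psi(B).
\end{equation}
A form is {\it null} if its support lies in $\partial\cF$ and $\psi(F)=0$ for all $F\in\cF$.

For a $k$-set $F$ and a $(t+1)$-set $B\subseteq F$, define a form $\phi_{B,F}$, supported on the $t$-subsets
$A$ of $F$, by
$$\phi_{B,F}(A)=c_{|A\cap B|},\qquad\text{where}\quad c_y=\frac{(-1)^{t-y}}{(t+1)\binom ty}.$$

\begin{lemma}\label{local}
Suppose that $|S\cap F|\ne t$. Then $\phi_{B,F}(S)=1/(|S\cap F|-t)$ if $B\subseteq S$, and
$\phi_{B,F}(S)=0$ otherwise.
\end{lemma}
\begin{proof}
We may assume that $S\subseteq F$ and $|S|>t$. By \eqref{eq:average} it is enough to treat $|S|=t+1$.
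If $S=B$, then the value is $(t+1)c_t=1$. Otherwise $y=|S\cap B|$ satisfies $1\le y\le t$, and the value is
$yc_{y-1}+(t+1-y)c_y=0$.
\end{proof}

The next lemma is a local version of the modular argument of Frankl and Wilson~\cite{FW}.

\begin{lemma}[Dual forms]\label{dual}
For every $F\in\cF$ and every $(t+1)$-set $B\subseteq F$ there is a form $\psi=\psi_{B,F}$ with the following
properties.
\begin{enumerate}
\item[(a)] $\psi(F)=1$, and $\psi(F')=0$ for every other $F'\in\cF$.
\item[(b)] If $A$ is in the support of $\psi$, then $A\cup B$ lies in a member of $\cF$.
\item[(c)] For every $t$-set $A$, with $y=|A\cap B|$,
$$\psi(A)=\frac{(-1)^y}{\binom ty}\sum_G\psi(G),$$
where $G$ ranges over the $t$-sets that are disjoint from $B$ and contain $A\setminus B$.
\item[(d)] $\psi(A)\ne0$ for every $t$-set $A\subseteq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the matrix with entries $1/(|F'\cap F''|-t)$, indexed by the members $F',F''$ containing $B$.
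The diagonal entries of $(t+1)K$ equal $1$. Every other entry is $(t+1)/d$ for some $1\le d\le t$.
So, over the ring of rationals with denominator prime to $p$, the matrix $(t+1)K$ is congruent to the identity
modulo $p$. It is therefore invertible, and its inverse is also congruent to the identity.

Let $(\alpha_{F'})$ be the row of $K^{-1}$ indexed by $F$, and put
$\psi=\sum_{F'\supseteq B}\alpha_{F'}\phi_{B,F'}$. Lemma~\ref{local} gives (a). For a $t$-set $A$ we have
$$\psi(A)=c_{|A\cap B|}\sum_{F'\supseteq A\cup B}\alpha_{F'} ,$$
which gives (b). In particular $\psi(F'\setminus B)=c_0\alpha_{F'}$, and (c) follows. If $A\subseteq B$, then
$\psi(A)$ is a row sum of the inverse of $(t+1)K$. This sum is $1$ modulo $p$, which proves (d).
\end{proof}

By (a) and (b), every real function on $\cF$ is given by a form supported in $\partial\cF$. Hence
\begin{equation}\label{eq:dim}
\text{the space of null forms has dimension }\df(\cF).
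\end{equation}
In particular, defects are nonnegative.

Call $F\in\cF$ {\it rigid} if $\psi_{B,F}$ is the same form for all $(t+1)$-sets $B\subseteq F$.

\begin{lemma}\label{rigid}
If $F$ is rigid, then there is a $t$-set $R$, disjoint from $F$, such that $B\cup R\in\cF$ for every
$(t+1)$-set $B\subseteq F$.
\end{lemma}
\begin{proof}
Let $\psi$ be the common form. Choose $A$ in its support so that $R=A\setminus F$ is as large as possible,
and put $r=|R|$. If $r=t$, then we are done by Lemma~\ref{dual}(b).

Suppose that $r<t$. For $E\in\binom F{t-r}$ put $u(E)=\psi(R\cup E)$, so that $u$ is not identically zero.
Let $G$ be a $t$-subset of $F$, and apply Lemma~\ref{dual}(c) to $R\cup E$ with $B=F\setminus G$.
By the maximality of $R$,
\begin{equation}\label{eq:u}
u(E)=\frac{(-1)^y}{\binom ty}\sum_{\substack{E\cap G\subseteq E'\subseteq G\\ |E'|=t-r}}u(E'),
\qquad y=|E\setminus G| .
\end{equation}
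If two sets $E$ differ by the exchange of one vertex, then their union has at most $t+1$ vertices, so some $G$ is
disjoint from both. By \eqref{eq:u}, $u$ takes the same value on them. Hence $u$ is a nonzero constant.
Now choose $G$ with $|E\setminus G|=1$. Then \eqref{eq:u} reads $u=-\frac{r+1}{t}u$, a contradiction.
\end{proof}

\begin{lemma}\label{rigid-block}
If $F$ and all members adjacent to $F$ are rigid, then $F$ belongs to a block contained in $\cF$.
\end{lemma}
\begin{proof}
Take $R$ from Lemma~\ref{rigid} and put $Y=F\cup R$. Let $G$ be a $t$-subset of $F$. Then $F'=Y\setminus G$ is a
member adjacent to $F$. Let $R'$ be the set that Lemma~\ref{rigid} gives for $F'$, and put
$a=|R'\cap G|=|R'\cap F|$. If $a<t$, let $B'\subseteq F'$ consist of $t-a$ vertices of $F\setminus G$ and
$a+1$ vertices of $R$. Then the member $B'\cup R'$ meets $F$ in exactly $t$ vertices, which is impossible.
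So $R'=G$, and every $k$-subset of $Y$ containing $G$ is a member. Since every $k$-subset of $Y$ contains
a $t$-subset of $F$, we get $\binom Yk\subseteq\cF$.
\end{proof}

\section{The delta-system method and the stability theorem}\label{s:delta}

If a $k$-set $F$ has one vertex in each of the disjoint sets $X_1,\dots,X_k$ and $J\subseteq[k]$, we write
$F[J]=F\cap\bigcup_{i\in J}X_i$.

\begin{lemma}[F\"uredi~\cite{furedi}]\label{homogeneous}
There is $\eta=\eta(k)>0$ such that every $k$-graph $\cG$ has a $k$-partite subfamily $\cG^*$ with
$|\cG^*|\ge\eta|\cG|$ and the following property. There is a family $\cJ$ of proper subsets of $[k]$,
closed under intersection, such that for every $F\in\cG^*$,
$$\{F\cap F':F'\in\cG^*,\ F'\ne F\}=\{F[J]:J\in\cJ\},$$
and all these sets are kernels of $\cG^*$.
\end{lemma}

Put $D=k!\,k^k$ and $L=2D\binom kt$. Call a $t$-set {\it marked} if it lies in the support of a null form whose
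support has size at most $L$. Let $\cF_0$ be the family of members of $\cF$ that contain a marked set.

\begin{lemma}\label{marked}
There are at most $L\cdot\df(\cF)$ marked sets. Every $t$-subset of a kernel is marked, and so is every $t$-set of
degree greater than $D$.
\end{lemma}
\begin{proof}
Consider the null forms with support of size at most $L$. By \eqref{eq:dim}, some $\df(\cF)$ or fewer of them
span all the others. The supports of these forms contain every marked set.

Let $A$ be a $t$-subset of a kernel $X$. By \eqref{eq:kernel} we have $t+1\le|X|\le2t$, and so
$\binom{|X|}t>\binom{|X|}{t+1}$. Hence some nonzero form supported in $\binom Xt$ vanishes on all
$(t+1)$-subsets of $X$. After permuting $X$, we may assume that its support contains $A$. This form is null by
\eqref{eq:kernel} and \eqref{eq:average}, so $A$ is marked. Finally, a $t$-set of degree greater than $D$ lies in
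a kernel, by the Erd\H{o}s--Rado theorem.
\end{proof}

\begin{lemma}\label{near}
Every member of $\cF$ that belongs to no block of $\cF$ is at distance at most $2$ from a member of $\cF_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{rigid-block}, it is enough to show that a non-rigid member $F\notin\cF_0$ is adjacent to a member
of $\cF_0$. Choose $B,B'\subseteq F$ with $\psi_{B,F}\ne\psi_{B',F}$. By Lemma~\ref{marked}, the sets $B$ and
$B'$ have degree at most $D$. By Lemma~\ref{dual}(a) and (b), the difference of the two forms is a null form with
support of size at most $L$. Any set in this support is marked, and it lies in a member containing $B$ or $B'$.
\end{proof}

\begin{lemma}\label{count}
$|\cF_0|=O(n\cdot\df(\cF))$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{homogeneous} to $\cF_0$, obtaining $\cG^*$ and $\cJ$. No member of $\cJ$ has size $t$.
If all members of $\cJ$ have size less than $t$, then each marked set lies in at most one member of $\cG^*$,
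and $|\cG^*|\le L\cdot\df(\cF)$.

Otherwise let $J$ be a largest member of $\cJ$, so that $|J|>t$. Put $\cL=\{I\in\cJ:I\subseteq J\}$.
Call a set $S\subseteq J$ {\it free} if $J$ is the only member of $\cL$ containing $S$. We claim that there is a
free $t$-set. This is the rank bound that Frankl and F\"uredi~\cite{FF} derived from a theorem of Frankl and
Katona~\cite{FK}. Lemma~\ref{local} gives the following short proof.

Define $\mu$ on $\cL$ by $\mu(J)=1$ and $\sum_{I'\in\cL,\,I'\supseteq I}\mu(I')=0$ for $I\in\cL\setminus\{J\}$.
Since $\cL$ is closed under intersection, for any $S\subseteq[k]$ the sum $\sum_{I\in\cL,\,I\supseteq S}\mu(I)$
vanishes unless $S$ is free. Suppose that a smallest free set has more than $t$ elements. Write it as a
disjoint union $B\cup E$ with $|B|=t+1$. Then
$$\sum_{I\in\cL,\ I\supseteq E}\mu(I)\,\phi_{B,[k]}(I)
=\sum_{|A|=t}\phi_{B,[k]}(A)\sum_{I\in\cL,\ I\supseteq A\cup E}\mu(I)=0,$$
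because no set $A\cup E$ is free. By Lemma~\ref{local}, only $I=J$ contributes to the left side, and it
contributes $1/(|J|-t)$. This contradiction shows that some free set has at most $t$ elements. Enlarging it
inside $J$, we get a free $t$-set $S$.

Fix $i\in[k]\setminus J$. If some $I\in\cJ$ contained $S\cup\{i\}$, then $I\cap J=J$, and $I$ would be larger
than $J$. So $F\mapsto F[S\cup\{i\}]$ is injective on $\cG^*$. The set $F[S]$ lies in the kernel $F[J]$ and is
therefore marked. Hence $|\cG^*|\le nL\cdot\df(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
All $t$-subsets of a member outside $\cF_0$ have degree at most $D$. So each member of $\cF$ is adjacent to at
most $D\binom kt$ members outside $\cF_0$. It follows that $O(|\cF_0|)$ members are at distance at most $2$ from
$\cF_0$. Now apply Lemmas~\ref{near} and~\ref{count}.
\end{proof}

\section{Three lemmas for the construction}\label{s:tools}

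In this section and the next, $t\ge2$ is arbitrary. Put $N=b_0b_1\cdots b_{t-1}$. The first two lemmas are
versions of the clique exchange and greedy embedding arguments that are standard in design theory;
compare~\cite{keevash,GKLO}.

\begin{lemma}[Splitting]\label{splitting}
Let $1\le r\le\ell$, let $Q$ be an $\ell$-set, and let $\lambda$ be an integer. There is a family $\cP$ of
$\ell$-sets, on $Q$ and a number of new vertices bounded in terms of $\ell$ and $N$, with the following
properties. Each member of $\cP$ shares fewer than $r$ vertices with $Q$ and with every other member.
For every set $U$ with $|U|<r$, the degree $\deg_{\cP}(U)$ is congruent modulo $N$ to $\lambda$ if
$U\subseteq Q$, and to $0$ otherwise.
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the product of the finite fields whose orders are the maximal prime powers dividing $N^\ell$.
Each field has at least $\ell$ elements, so there are $a_1,\dots,a_\ell\in\mathbb K$ with invertible pairwise
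differences. For each polynomial $f$ over $\mathbb K$ of degree less than $r$, let
$Q_f=\{(i,f(a_i)):i\in[\ell]\}$. Identify $Q_0$ with $Q$. By interpolation, two of these sets share fewer than $r$
vertices, and a set $U$ with $|U|<r$ lies in $0$ or $|\mathbb K|^{r-|U|}$ of them. So the sets $Q_f$ with
$f\ne0$ settle the case $\lambda=-1$. In general take $s$ copies of this family, sharing only the vertices of $Q$,
where $0\le s<N$ and $s\equiv-\lambda\pmod N$.
\end{proof}

A {\it gadget} is an $r$-graph whose vertex set consists of some elements of $[n]$, called {\it roots}, and some new
vertices, such that every edge contains a new vertex. An {\it embedding} of a gadget is an injection of its vertex
set into $[n]$ that fixes the roots.

\begin{lemma}[Embedding]\label{embedding}
Let $r,M,\Lambda$ be positive integers and put $\gamma=2^{-M-2}$. There is $\Lambda'$ such that the following
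holds for large $n$. Consider a list of $r$-uniform gadgets, each with at most $M$ vertices. Suppose that for every
$R\subseteq[n]$ with $|R|\le r-1$, at most $\Lambda n^{r-1-|R|}$ gadgets have an edge containing $R$.
Let $W$ be an $r$-graph on $[n]$ with all codegrees at most $\gamma n$. Then the gadgets can be embedded so that
their images are edge-disjoint from each other and from $W$, and their union has all codegrees at most $\Lambda'$.
\end{lemma}
\begin{proof}
Put $\Lambda_0=2^M\Lambda$. For $1\le i\le r-1$ put $\Theta_i=r\Lambda_{i-1}/\gamma$ and
$\Lambda_i=\Theta_i+2^M(\Lambda+1)$. We embed the gadgets one at a time. Let $H$ be the union of the images
found so far. For $1\le i\le r-1$, call an $i$-set {\it full} if its degree in $H$ exceeds $\Theta_in^{r-1-i}$.
Call an $r$-set full if it belongs to $H\cup W$. We follow one rule: no full subset of the image of the current
gadget's vertex set may contain the image of a new vertex.

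Under this rule every $i$-set with $0\le i\le r-1$ has degree at most $\Lambda_in^{r-1-i}$ in $H$. For $i=0$ this
follows from the hypothesis with $R=\emptyset$. For $i\ge1$, the degree of a set is at most
$\Theta_in^{r-1-i}+2^M$ when it first becomes full. Afterwards it gains edges only from gadgets in which it consists
of roots, and these add at most $2^M\Lambda n^{r-1-i}$.

Consequently, for $1\le i\le r-1$, an $(i-1)$-set lies in at most $r\Lambda_{i-1}n/\Theta_i=\gamma n$ full
$i$-sets. An $(r-1)$-set lies in at most $\gamma n+\Lambda_{r-1}\le2\gamma n$ full $r$-sets. We place the new
vertices of a gadget one by one. Each must avoid at most $M+2^{M+1}\gamma n<n$ vertices, so the rule can always be
followed. Take $\Lambda'=\Lambda_{r-1}$.
\end{proof}

The third lemma shows that cores can repair the highest failing divisibility condition without disturbing the
conditions above it.

\begin{lemma}\label{arithmetic}
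Suppose that $n$ is large and not admissible. Put $j=j(n)$, $\rho=t-j$ and $a=3t+1-j$.
There is an integer $\lambda$ such that
$$\lambda\binom{a-1}{\rho}\equiv\binom{n-j}{\rho}\pmod{b_j}$$
and
$$\lambda\binom{a-1-u}{\rho-u}\equiv0\pmod{b_{j+u}}\qquad\text{for }1\le u\le\rho-1 .$$
\end{lemma}
\begin{proof}
Note that $b_{j+u}=\binom{a-u}{\rho-u}$. Let $\theta=\binom{n-j}\rho\big/\binom a\rho$, and let $d$ be the
denominator of $\theta$ in lowest terms. For $1\le u\le\rho$ the number
$$\theta\binom au=\binom{n-j}u\binom{n-j-u}{\rho-u}\Big/\binom{a-u}{\rho-u}$$
is an integer, by the maximality of $j$. So $d$ divides $\binom au$, and Pascal's rule gives
$\binom{a-1}u\equiv(-1)^u\pmod d$. Put
$$\Pi=\prod_{u=1}^{\rho}(-1)^u\binom{a-1}u,\qquad \lambda=\binom{n-j}\rho\,\Pi\Big/\binom{a-1}\rho .$$
Then $\lambda$ is an integer and $\Pi\equiv1\pmod d$. For $0\le u\le\rho-1$,
$$\lambda\binom{a-1-u}{\rho-u}\Big/b_{j+u}=\theta\,\Pi\,\frac a{a-u}=\theta\binom au\cdot\frac{\Pi}{\binom{a-1}u}.$$
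This is an integer if $u\ge1$. If $u=0$, it differs from $\theta$ by an integer.
\end{proof}

\section{Repairing divisibility with fans}\label{s:constr}

\begin{theorem}\label{construction}
Let $t\ge2$, let $n$ be large and not admissible, and let $j=j(n)$. There is a $t$-avoiding union of blocks and
fans on $[n]$ with $\binom nt-O(n^{\max\{j-1,0\}})$ members.
\end{theorem}

We remove from the complete $t$-graph the shadows of some fans with long tails, and then a few further $t$-sets.
What remains will be divisible.

\begin{proof}
For integer combinations $H,H'$ of $t$-graphs, write $H\sim H'$ if
$\deg_H(S)\equiv\deg_{H'}(S)\pmod{b_{|S|}}$ whenever $|S|\le t-1$. Thus a $t$-graph $H$ is divisible exactly when
$H\sim0$. The gadgets in Step 4 below have at most $M$ vertices, where $M$ depends only on $t$. Fix
$\gamma=\min\{2^{-M-2},\gamma_0/2\}$.

\medskip\noindent
{\it Step 1: cutting up the complete $t$-graph.}
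Let $g=t!\,N$, so that $N$ divides $\binom gu$ for $1\le u\le t$. Partition $[n]$ into {\it groups}
$V_1,\dots,V_w$ of size $g$ and a remainder $V_0$ of size less than $g$. For $S\subseteq[n]$ let $I(S)$ be the set
of indices $i\ge1$ with $S\cap V_i\ne\emptyset$. A {\it transversal} of $I\subseteq[w]$ is a set $S$ with $I(S)=I$
and $|S|=|I|$. Let $H_I$ consist of the $t$-sets $A$ with $I(A)=I$. These $t$-graphs partition $\binom{[n]}t$,
and each has bounded size.

Let $|S|\le t-1$. If $I(S)\not\subseteq I$, then $\deg_{H_I}(S)=0$. If $S$ misses some $V_i$ with $i\in I$,
then $\deg_{H_I}(S)$ is a sum of multiples of the numbers $\binom gu$ with $1\le u\le t$. So
$\deg_{H_I}(S)\equiv0\pmod N$ unless $I=I(S)$, and in that case
$\deg_{H_I}(S)\equiv\binom{n-|S|}{t-|S|}\pmod N$. By the maximality of $j$, we have $H_I\sim0$ whenever $|I|>j$.
For $|I|=j$ we get
\begin{equation}\label{eq:HI}
\deg_{H_I}(S)\equiv
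\begin{cases}\binom{n-j}{t-j}&\text{if $S$ is a transversal of $I$},\\ 0&\text{otherwise}\end{cases}
\pmod{b_{|S|}}.
\end{equation}

If $j=0$, we use no fans: put $W=W_0=\emptyset$ and $\cE=\{\emptyset\}$, so that \eqref{eq:rest} below holds,
and go to Step 4. In Steps 2 and 3 we assume that $j\ge1$.

\medskip\noindent
{\it Step 2: the cores.}
Take $\rho,a,\lambda$ from Lemma~\ref{arithmetic}. For $I'\subseteq[w]$ with $|I'|=j-1$ we build a gadget with root
set $\bigcup_{i\in I'}V_i$. Let $Q$ be a set of $a-1$ new vertices. For each transversal $P$ of $I'$, the set
$P\cup Q$ has $3t-1$ vertices. Apply Lemma~\ref{splitting} to it with $r=t-1$ and this $\lambda$, using different
additional vertices for different $P$. Let $\cC$ be the union of the resulting families, and call its members
cores. Two cores share at most $t-2$ vertices. Each core has at most $t-2$ roots, and they lie in different groups.
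The gadget $\Gamma$ is the $(t-1)$-graph of all $(t-1)$-subsets of cores.

For $|U|\le t-2$ we have
$$\deg_\Gamma(U)\equiv\lambda\cdot|\{P:U\subseteq P\cup Q\}|\cdot\binom{3t-1-|U|}{t-1-|U|}\pmod N .$$
The middle factor is divisible by $g$ unless $U$ consists of a transversal of $I'$ and some $u\le\rho-1$ vertices
of $Q$. In that case the right side is $\lambda\binom{a-1-u}{\rho-u}$, and $|U|+1=j+u$.
So Lemma~\ref{arithmetic} gives
\begin{equation}\label{eq:Gamma}
\deg_{\Gamma}(U)\equiv
\begin{cases}\binom{n-j}{t-j}&\text{if $U$ is a transversal of $I'$},\\ 0&\text{otherwise}\end{cases}
\pmod{b_{|U|+1}}.
\end{equation}
This property is preserved by embeddings.

Partition $[w]$ into $O(1)$ sets $\Omega$ with $g|\Omega|\le\gamma n/2$, and take one copy of the gadget for each
pair $(I',\Omega)$. A set $R$ of roots lies in an edge of $O(n^{j-1-|R|})=O(n^{t-2-|R|})$ gadgets. So we can
apply Lemma~\ref{embedding} with $r=t-1$ and no forbidden edges. We obtain $O(n^{j-1})$ cores in $[n]$ such that
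any two share at most $t-2$ vertices and every $(t-2)$-set lies in $O(1)$ of them.

\medskip\noindent
{\it Step 3: the tails.}
Consider the embedded gadget $\Gamma$ of a pair $(I',\Omega)$, and an index $i\in\Omega$ larger than all elements
of $I'$. Call $i$ {\it good} for this gadget if $V_i$ is disjoint from every core that shares at least $t-2$ vertices
with a core of $\Gamma$. This includes the cores of $\Gamma$ themselves. Only $O(1)$ of these indices $i$ fail to be
good. Each $j$-set $I\subseteq[w]$ arises exactly once as $I'\cup\{i\}$, and we call $I$ good if $i$ is good.

On each core of $\Gamma$ we place the fan whose tail is the union of the groups $V_i$ with $i$ good for $\Gamma$.
We claim that the shadows of all the fans are pairwise disjoint. Suppose that a $t$-set $A$ lies in the shadows of
the fans on two cores $C\ne C'$. Then $A$ contains $(t-1)$-sets $S\subseteq C$ and $S'\subseteq C'$, so
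$|C\cap C'|\ge t-2$. Since $S'\not\subseteq C$, the vertex of $A\setminus S$ lies in $C'\setminus C$. It must then lie
in the tail of $C$, contrary to the definition of a good index.

Let $W$ be the union of these shadows, and let $W_0\subseteq W$ consist of the $t$-subsets of cores.
A $(t-1)$-set lies in at most one core, and it has exactly $t-2$ vertices in $O(1)$ cores. Hence the codegrees of $W$
are at most $\gamma n/2+O(1)\le\gamma n$, and those of $W_0$ are bounded.

The $t$-graph $W\setminus W_0$ is the disjoint union, over the good sets $I=I'\cup\{i\}$, of the $t$-graphs
$$W_I=\{S\cup\{v\}:S\in\Gamma,\ v\in V_i\}.$$
The degree in $W_I$ of a set that misses $V_i$ is divisible by $g$. A set with two vertices in $V_i$ has degree $0$.
A set $U\cup\{v\}$ with $v\in V_i$ and $U\cap V_i=\emptyset$ has degree $\deg_\Gamma(U)$. Comparing \eqref{eq:HI}
with \eqref{eq:Gamma}, we get $W_I\sim H_I$.

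Let $\cE$ consist of the sets $I\subseteq[w]$ with $|I|<j$ and the $j$-sets that are not good. Then $|\cE|$ and
$|W_0|$ are $O(n^{j-1})$, and
\begin{equation}\label{eq:rest}
\binom{[n]}t-W\ \sim\ \sum_{I\in\cE}H_I-W_0 .
\end{equation}

\medskip\noindent
{\it Step 4: the uncovered sets.}
We now replace the right side of \eqref{eq:rest} by a $t$-graph of bounded codegree that is disjoint from $W$.

For each $A\in W_0$ take the gadget with root set $A$ given by Lemma~\ref{splitting} with $\ell=r=t$ and
multiplier $-1$. Since $W_0$ has bounded codegrees, a set $R\subseteq[n]$ with $|R|\le t-1$ lies in an edge of
$O(n^{t-1-|R|})$ of these gadgets.

Next let $I\in\cE$ and $A\in H_I$. Let $I_1\subseteq I$ index the groups that meet $A$ in exactly one vertex, and
let $e$ be the part of $A$ outside these groups. Since $|I|\le t-1$, the set $e$ is nonempty. In this way $H_I$ is
partitioned into $O(1)$ {\it bundles}
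$$\{e\cup P:\ P\text{ is a transversal of }I_1\}.$$
For each bundle, apply Lemma~\ref{splitting} to $e$ with $\ell=r=|e|$ and multiplier $1$, obtaining $\cP$.
Take the gadget
$$\{e'\cup P:\ e'\in\cP,\ P\text{ is a transversal of }I_1\},$$
with root set $e\cup\bigcup_{i\in I_1}V_i$.

Every set $S$ with $|S|\le t-1$ has the same degree modulo $N$ in the bundle and in its gadget. Indeed, both degrees
are divisible by $g$ unless $S$ has exactly one vertex in each group indexed by $I_1$. In that case $S$ has fewer
than $|e|$ other vertices, and Lemma~\ref{splitting} applies.

Suppose that $R\subseteq[n]$ lies in an edge of this gadget. Then $R$ lies in a member $A'$ of the bundle and misses
some vertex $x\in e$. The set $A'\setminus\{x\}$ still meets every group indexed by $I$. Hence
$I(R)\subseteq I$ and $|I\setminus I(R)|\le t-1-|R|$. So $R$ lies in an edge of $O(n^{t-1-|R|})$ gadgets of this
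second kind.

By Lemma~\ref{embedding} with $r=t$, the gadgets of both kinds can be embedded edge-disjointly outside $W$.
Their union $E$ has bounded codegrees and $O(n^{\max\{j-1,0\}})$ edges, and
$E\sim\sum_{I\in\cE}H_I-W_0$.

\medskip\noindent
{\it Step 5: the blocks.}
By \eqref{eq:rest}, the $t$-graph $\binom{[n]}t\setminus(W\cup E)$ is divisible. Its codegrees are at least
$(1-2\gamma)n$. By Theorem~\ref{designs} it can be partitioned into shadows of blocks. These blocks and the fans
form a $t$-avoiding family whose shadow is the complement of $E$. Each block has defect $0$, and each fan has
bounded defect. So the family has $\binom nt-O(n^{\max\{j-1,0\}})$ members.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Theorem~\ref{construction}. For the upper bound, let $\cF\subseteq\binom{[n]}k$ be $t$-avoiding
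and put
$$\delta=\binom nt-|\cF|=\Big(\binom nt-|\partial\cF|\Big)+\df(\cF).$$
Both terms on the right are nonnegative. Call a $t$-set {\it exposed} if it lies in the shadow of no block of $\cF$.
By Theorem~\ref{stability} there are $O(n\delta)$ exposed sets.

By Proposition~\ref{block-component}, the blocks of $\cF$ have disjoint shadows. So the number of non-exposed
$t$-sets containing a given $j$-set is a multiple of $b_j$. Since $b_j$ does not divide $\binom{n-j}{t-j}$, every
$j$-set lies in an exposed set. Hence $\binom nj=O(n\delta)$. This gives $\delta=\Omega(n^{j-1})$, and it also gives
$\delta\ge1$, because $\delta$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
Suppose first that $n-5h\equiv1$ or $7\pmod{42}$, that is, $n-5h$ is admissible. Choose disjoint $5$-sets
$Y_1,\dots,Y_h$ in $[n]$. For each $i$ take the fan with core $Y_i$ and tail $[n]\setminus(Y_1\cup\dots\cup Y_i)$.
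On the other $n-5h$ vertices take the blocks of a Steiner system $S(2,7,n-5h)$. The shadows partition
$\binom{[n]}2$, so the union is $2$-avoiding and has $\binom n2-9h$ members.

For the upper bound, let $\cF$ be a largest $2$-avoiding $5$-graph on $[n]$. By Theorems~\ref{designs}
and~\ref{construction}, $|\cF|=\binom n2-O(1)$. So $\df(\cF)=O(1)$, and $O(1)$ pairs lie outside $\partial\cF$.
Let $Z$ be the union of the marked pairs. By Lemma~\ref{marked}, $z=|Z|$ is bounded, and $Z$ contains every kernel
with at least two vertices.

\medskip\noindent
{\bf Claim 1.} {\it Suppose that $F\in\cF$ contains a kernel $X$ with $|X|\ge3$ and a vertex $u\notin Z$. Then $|X|=4$,
and there is $x\in Z\setminus X$ such that $T\cup\{u,x\}\in\cF$ for at least three triples $T\subseteq X$.}

\medskip\noindent
{\it Proof of Claim 1.}
Every pair containing $u$ has degree at most $D$. So the difference of any two of the forms $\psi_{B,F}$ with
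$u\in B$ is a null form with support of size at most $L$. These forms therefore agree on every pair that has a vertex
outside $Z$. We write $\psi$ for the common value on such pairs.

Let $B=\{u,a,b\}\subseteq F$ and $x\notin B$. Lemma~\ref{dual}(b) and (c) give
\begin{equation}\label{eq:two}
\psi(ua)=\psi(ub)=\sum_G\psi_{B,F}(G),\qquad
\psi(ux)=\psi_{B,F}(ax)=-\frac12\sum_{G\ni x}\psi_{B,F}(G),
\end{equation}
where $G$ ranges over the pairs with $B\cup G\in\cF$. Hence $\psi(ua)$ has the same value $\kappa$ for all
$a\in F\setminus\{u\}$. By Lemma~\ref{dual}(d), $\kappa\ne0$.

Suppose that $X=\{a,b,c\}$. By \eqref{eq:kernel}, every $G$ in \eqref{eq:two} contains $c$. Then
$\kappa=\psi(uc)=-\kappa/2$, a contradiction. So $|X|=4$ and $F=X\cup\{u\}$.

Summing \eqref{eq:two} gives $\sum_{x\notin B}\psi(ux)=-\kappa$, and the two vertices of $F\setminus B$ contribute
$2\kappa$. So $\psi(ux)\ne0$ for some $x\notin F$. By Lemma~\ref{dual}(b), for every pair $\{a,b\}\subseteq X$ some
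member contains $\{u,x,a,b\}$. By \eqref{eq:kernel}, its fifth vertex lies in $X$. Thus the triples $T\subseteq X$
with $T\cup\{u,x\}\in\cF$ cover all pairs of $X$, and there are at least three of them.

Finally suppose that $x\notin Z$. Then \eqref{eq:two} gives $\psi(ax)=\psi(ux)$ for all $a\in X$.
Writing $X=\{a,b,c,d\}$ and using \eqref{eq:two} again, we get
$\psi(ux)=-\frac12(\psi(cx)+\psi(dx))=-\psi(ux)$. This contradiction proves Claim 1.

\medskip
Call a $5$-set a {\it hub} if at least four of its $4$-subsets are kernels.

\medskip\noindent
{\bf Claim 2.} {\it There is a constant $D'$ such that every pair of degree greater than $D'$ lies in a hub.}

\medskip\noindent
{\it Proof of Claim 2.}
If $D'$ is large enough, then such a pair lies in the center $X$ of a $\Delta$-system with $21z+6$ members.
Here $|X|\ge3$ by \eqref{eq:kernel}. More than $20z$ petals miss $Z$. Apply Claim 1 to the corresponding members.
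There are at most $4z$ ways to choose $x$ and three triples $T\subseteq X$, so some choice occurs for six different
vertices $u$. Then $X$ and the three sets $T\cup\{x\}$ are kernels, and $X\cup\{x\}$ is a hub. This proves Claim 2.

\medskip
Let $C$ be a hub. A set that meets $C$ in two or three vertices meets three of the five $4$-subsets of $C$ in exactly
two vertices. By \eqref{eq:kernel}, no member does so. It follows that the members with at least four vertices in $C$
form a component $\cF_C$, and that $\cF_C$ includes every member containing a pair of $C$.

All ten pairs of $C$ lie in $\partial\cF_C$, and at most one member lies inside $C$. For $u\notin C$ let $a_u\le5$ be
the degree of $u$ in $\cF_C$. The degree of $u$ in $\partial\cF_C$ is $0$ if $a_u=0$, is $4$ if $a_u=1$, and is $5$
otherwise. Hence
$$\df(\cF_C)\ge9+|\{u\notin C:1\le a_u\le4\}| .$$
Let $h'$ be the number of components of the form $\cF_C$. Since all defects are nonnegative, $9h'\le\df(\cF)$.
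Moreover, all but $O(1)$ vertices have degree $0$ or $5$ in each of the graphs $\partial\cF_C$.

Consider the components that are neither blocks nor of the form $\cF_C$. By Claim 2, all pairs in their shadows have
degree at most $D'$. There are $O(1)$ marked pairs, so Lemma~\ref{near} shows that these components have $O(1)$
members in total.

For large $n$ we can therefore choose a vertex $v$ that lies in none of these members and in no pair outside
$\partial\cF$, and that has degree $0$ or $5$ in each $\partial\cF_C$. Every block through $v$ covers six pairs at $v$.
Hence $n-1\equiv5h''\pmod6$ for some $0\le h''\le h'$. This forces $h'\ge h$, and so
$$|\cF|=|\partial\cF|-\df(\cF)\le\binom n2-9h .\qedhere$$
\end{proof}

\section{Concluding remarks}

We used the assumption that $t+1$ is a prime power only in Lemma~\ref{dual}, and we have not been able to remove it.
For other $t$, starting with $t=5$, even \eqref{eq:FW} is only conjectured; see~\cite{FT} and~\cite[Conjecture 2]{BL}.

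For $t=2$, Theorem~\ref{five} gives the exact value in twelve of the $42$ residue classes, two of which are those of
the Steiner systems. In the other thirty classes we have shown that $\binom n2-m(n,5,2)$ is bounded and is at least
$9h$ for large $n$, but we have not determined it. For $t\ge3$ the constants in Theorem~\ref{main} also remain open.

\end{document}
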